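\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ty}{\mathbf{t}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[End point extremizers for the moment curve]{End point extremizers for convolution with the moment curve in dimensions four, five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B10, 44A35, 44A12.}

\begin{abstract}
Convolution with affine arc length measure on the curve $(t,t^2,\dots,t^d)$ is bounded from $L^p$ to $L^q$ along a segment of exponents. We prove that for $d=4,5,6$ it has extremizers at both end points of the segment, and that nonnegative extremizing sequences there are precompact modulo symmetries. In these dimensions this answers a question left open by Biswas. The main step is a strict inequality between the norm of the convolution and the norm of the restricted X-ray transform to which it degenerates. Neither norm is computed. We determine the behavior at infinity of an arbitrary X-ray extremizer, and show that its tail gains more from bending the lines than the rest of the function can lose.
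\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

An operator between Lebesgue spaces can fail to attain its norm even after all of its symmetries are taken into account. An extremizing sequence may move into a regime in which the operator looks like a different, simpler one. To exclude this one has to show that the simpler operator has strictly smaller norm.

Strict inequalities of this kind go back to Aubin \cite{A}, Brezis and Nirenberg \cite{BN} and Schoen \cite{Sch}. In Fourier restriction theory they appear in the work of Christ and Shao \cite{CS} and of Frank, Lieb and Sabin \cite{FLS}. The usual proof tests the operator on an explicit extremizer of the limiting problem. In the problem studied here no explicit extremizer is available.

Put $h(t)=(t,t^2,\dots,t^d)$ and
\begin{equation}
Tf(x)=\int_\rl f(x+h(t))\,dt,\qquad x\in\rl^d.
\end{equation}
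Let $p_0=\frac{d+1}2$, $q_0=\frac{d(d+1)}{2(d-1)}$, $p_1=q_0'$ and $q_1=p_0'$.

\begin{theorem}[Littman \cite{Li}, Oberlin \cite{O}, Christ \cite{C1}, Stovall \cite{St}]
The operator $T$ is bounded from $L^p$ to $L^q$ exactly when $(\frac1p,\frac1q)$ lies on the closed segment joining $(\frac1{p_0},\frac1{q_0})$ to $(\frac1{p_1},\frac1{q_1})$.
\end{theorem}

\begin{definition}\textbf{Extremizers.}
An extremizer for $T:L^p\to L^q$ is a nonzero $f$ with $\|Tf\|_q=\|T\|\,\|f\|_p$. An extremizing sequence consists of unit vectors $f_n\in L^p$ with $\|Tf_n\|_q\to\|T\|$.
\end{definition}

By the symmetries of $T$ we mean the isometries of $L^p$ generated by the translations, the dilations $x\mapsto(\lambda x_1,\dots,\lambda^dx_d)$, and the affine maps taking $h(t)$ to $h(t+t_0)$.

For $d=2$ the segment is a single point. Christ proved that extremizers exist \cite{C2} and identified them \cite{C3}. For $d>2$, Biswas \cite{B1} proved existence at the interior points of the segment. Tautges \cite{Ta} later treated compactly supported measures with Fourier decay, again away from the end points. Biswas found that the obstruction at the end points is the restricted X-ray transform
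\begin{equation}
Xf(t,y)=\int_\rl f\big(s,\,y+s(2t,3t^2,\dots,dt^{d-1})\big)\,ds,
\end{equation}
which is bounded from $L^{p_1}$ to $L^{q_1}$ \cite{La}. By duality, $T$ has the same norm at the two end points. We denote this norm by $\mathbf A_T$ and put $\mathbf A_X=\|X\|_{L^{p_1}\to L^{q_1}}=\|X^*\|_{L^{p_0}\to L^{q_0}}$.

\begin{theorem}[Biswas \cite{B1,B2}]\label{Biswas}
Let $d>2$.
\begin{itemize}
\item[(i)] $\mathbf A_T\ge\mathbf A_X$. Suppose that at one of the end points some nonnegative extremizing sequence for $T$ has no subsequence converging, modulo symmetries, to an extremizer. Then $\mathbf A_T=\mathbf A_X$, and the norm $\mathbf A_X$ is attained.
\item[(ii)] The norm $\mathbf A_X$ is attained in any case.
\end{itemize}
\end{theorem}

Part (i) is from \cite{B1} and part (ii) is from \cite{B2}. Whether $T$ itself has end point extremizers for some $d>2$ was left open in \cite{B1}. Our main results are the following.

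\begin{theorem}\label{main}
Let $d\in\{4,5,6\}$ and $i\in\{0,1\}$. Then $T:L^{p_i}\to L^{q_i}$ has an extremizer. Every nonnegative extremizing sequence has a subsequence which, after symmetries are applied, converges in $L^{p_i}$ to an extremizer.
\end{theorem}

\begin{theorem}\label{strict}
If $d\in\{4,5,6\}$, then $\mathbf A_T>\mathbf A_X$.
\end{theorem}

The proof rests on a description of the extremizers of the X-ray transform. We state part of it here. Bounds and asymptotics for $f$ itself are in Proposition~\ref{decay} and Lemma~\ref{limits}.

\begin{theorem}\label{structure}
Let $d\in\{4,5,6\}$ and let $f\ge0$ be an extremizer for $X^*:L^{p_0}\to L^{q_0}$. Then $f$ is positive and smooth, and
$$
X^*f(x)\le C_f\,(1+|x|)^{-1}\big(1+\dist(x,\CC)\big)^{-1},
$$
where $\CC$ is the cone $\{sh'(t):s,t\in\rl\}$.
\end{theorem}

Combining Theorem~\ref{main} with \cite{B1} gives the following.

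\begin{corollary}
For $d=4,5,6$, the operator $T:L^p\to L^q$ attains its norm whenever it is bounded.
\end{corollary}

We do not settle the case $d=3$ or the cases $d\ge7$. The next section explains where the restriction comes from.

\section{Outline of the proof}

In Section~\ref{S:sym} we use Newton's identities to construct a family of operators $S_\eps$. Up to a common normalization, $S_0$ is $X^*$ and every other $S_\eps$ is a copy of $T$. We take an extremizer $f$ for $S_0$, with dual function $g$, and study
$$
\mathcal Q(\eps)=\langle S_\eps f+S_{-\eps}f-2S_0f,\,g\rangle .
$$
It suffices to show that $\mathcal Q(\eps)>0$ for one $\eps$.

Any bounded set of incidences contributes $O(\eps^2)$, with a sign that we do not know. However, $g$ decays slowly along the cone $\CC$. As a consequence $f$ decays slowly along the lines which are nearly tangent to $\CC$ and nearly parallel to a generator. We show that the lines of this kind at distance about $\eps^{-1/3}$ from the origin contribute a term of order $\eps^\nu$, where
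$$
\nu=\tfrac13\big(2(q_0-2)p_0'-1\big).
$$
Its coefficient depends on an unknown profile of $f$. Nevertheless it is positive for every possible profile, by H\"older's inequality and a one dimensional identity (Lemma~\ref{positive}). The argument needs $\nu<2$, which holds for $d\le6$ and fails for $d\ge7$. It also needs $\nu<q_0-2$, which fails for $d=3$.

Most of the work goes into controlling all the other lines. Section~\ref{S:key} contains the incidence estimates and a barrier for the Euler--Lagrange equation. In Sections~\ref{S:smooth} and~\ref{S:decay} we prove that $f$ is smooth and that it lies below the barrier together with two derivatives. The first decay estimate adapts an idea of Christ and Xue \cite{CX}: one solves the equation again in a weighted space close to $L^p$ and appeals to uniqueness. Sections~\ref{S:tail} and~\ref{S:strict} extract the term of order $\eps^\nu$.

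\section{Notation}

From now on $d\in\{4,5,6\}$ and $(p,q)=(p_0,q_0)$, so that $2<p<q$. We put
\begin{gather*}
r=\frac1{p-1},\qquad m=(q-1)r>1,\qquad \gamma=q-3,\\
\alpha=\gamma r,\qquad\beta=(1+\gamma)r,\qquad \nu=\frac{1+2\gamma+2\beta}3 .
\end{gather*}
All inequalities between exponents can be checked from this table.
$$
\begin{array}{c|ccccccc}
d&p&q&r&\gamma&\alpha&\beta&\nu\\ \hline
4&5/2&10/3&2/3&1/3&2/9&8/9&31/27\\
5&3&15/4&1/2&3/4&3/8&7/8&17/12\\
6&7/2&21/5&2/5&6/5&12/25&22/25&43/25
\end{array}
$$
Constants in $\lesssim$ and $\sim$ may depend on $d$ and, once it has been fixed, on the extremizer. We write $\langle b\rangle=1+|b|$ and $\delta^2_t\phi(b)=\phi(b+t)+\phi(b-t)-2\phi(b)$.

\section{Symmetries}\label{S:sym}

Let $V_n=\rl^{n+1}$, with coordinates numbered $0,\dots,n$. For $v\in\rl^2$ put $v^n=(v_1^{n-j}v_2^j)_{j=0}^n$. These vectors span $V_n$, and $GL_2(\rl)$ acts linearly on $V_n$ by $A(v^n)=(Av)^n$. The action preserves the cone $\CC_n=\{\pm v^n:v\in\rl^2\}$, and $SL_2(\rl)$ preserves Lebesgue measure. Let $k_\theta$ be the rotation by the angle $\theta$, and let
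$$
N_a(v_1,v_2)=(v_1,v_2+av_1),\qquad N_a^\theta=k_{-\theta}N_ak_\theta .
$$

For $x\in V_{d-1}$ write $k_{-\theta}x=(s,y)$ with $s\in\rl$ and $y\in V_{d-2}$, and put $\varpi_\theta x=y$. The pair $(\theta,y)$ labels the line $\{k_\theta(s,y):s\in\rl\}$, whose direction is $\omega_\theta=(\cos\theta,\sin\theta)^{d-1}$. The pair $(\theta+\pi,(-1)^{d-1}y)$ labels the same line. Let $M$ be the manifold of these lines, with the measure $d\theta\,dy$, $|\theta|<\pi/2$. For functions on $M$ define
\begin{equation}\label{Seps}
S_\eps f(x)=\int_{-\pi/2}^{\pi/2}f\big(\theta,N^\theta_{\eps x_0}\varpi_\theta x\big)\,d\theta,\qquad S=S_0 .
\end{equation}
Thus $S^*g(\theta,y)=\int g(k_\theta(s,y))\,ds$.

\begin{lemma}\label{conj}
There is $c_d>0$ such that $\|S\|_{p\to q}=c_d\mathbf A_X$, and $\|S_\eps\|_{p\to q}=c_d\mathbf A_T$ for every $\eps\neq0$. Extremizers for $S$ and for $X^*$ correspond to each other.
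\end{lemma}

\begin{proof}
Put $\Lambda_tx=(x_{j+1}-tx_j)_{j=0}^{d-2}$ and
$$
\tilde S_\eps f(x)=\int_\rl f(t+\eps x_0,\Lambda_tx)\,dt .
$$
For $w=(w_1,\dots,w_d)$ define $x\in V_{d-1}$ by
$$
1-\sum_{j=0}^{d-1}x_j\zeta^{j+1}\equiv\exp\Big(-\sum_{k=1}^d\frac{w_k\zeta^k}k\Big)\pmod{\zeta^{d+1}} .
$$
This is a triangular change of variables with Jacobian $1/d!$. Adding $h(t)$ to $w$ multiplies the series by $1-t\zeta$, and hence replaces $x$ by $(x_0+t,\Lambda_tx)$. Making this change on both sides turns $T$ into $\tilde S_1$.

In $X^*f(w)=\int f\big(t,(w_k-kt^{k-1}w_1)_{k=2}^d\big)dt$, divide the $k$th variable by $k$ on both sides. The Jacobians are again $1/d!$. The arguments of $f$ become $t$ and $\eta_j=x_j-t^jx_0$, $1\le j\le d-1$. With $\eta_0=0$, the unimodular substitution $\eta\mapsto(\eta_{j+1}-t\eta_j)_j=\Lambda_tx$ turns the operator into $\tilde S_0$.

Since $d/q=(d-1)/p$, dilating $x$ and $y$ by $\eps\ne0$ shows that $\tilde S_\eps$ and $\tilde S_1$ have the same norm. From $\Lambda_tv^{d-1}=(v_2-tv_1)v^{d-2}$ we get
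$$
\Lambda_{t+a}N_a=N_a\Lambda_t,\qquad \cos\theta\,\Lambda_{\tan\theta}=k_\theta\varpi_\theta .
$$
The first identity gives $\tilde S_{-\eps}f(N_{\eps x_0}x)=\int f(t,N_{\eps x_0}\Lambda_tx)\,dt$, and the map $x\mapsto N_{\eps x_0}x$ preserves measure. Finally, put
$$
f(\tan\theta,y)=\cos^2\theta\;f^\circ(\theta,\cos\theta\,k_{-\theta}y).
$$
The map $f\mapsto f^\circ$ is an isometry of $L^p$ because $2p=d+1$. By the second identity, the last integral equals $S_\eps f^\circ(x)$.
\end{proof}

Let $G$ be the group of maps $a(x)=Ax+c$, where $A\in GL_2(\rl)$, $\det A>0$ and $c\in V_{d-1}$. It acts on $M$, with Jacobians $J_a$ depending only on $\theta$. Put $f_a=J_a^{1/p}f\circ a$. Then
\begin{equation}\label{cov}
Sf_a=|\det a|^{1/q}(Sf)\circ a .
\end{equation}
This is clear for translations, rotations and positive scalars, and for $N_t$ it follows from the preceding proof. These maps generate $G$.

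A basis of the Lie algebra of $G$ acts on $f$ through first order operators $\xi_i$, which we call the generators. Each of $\partial_\theta$, $\partial_{y_j}$ is a combination of generators with smooth coefficients depending on $\theta$. If $A$ is upper triangular, then $x\mapsto k_\theta Ak_{-\theta}x+c$ fixes the direction $\theta$ and acts on $y$ by $y\mapsto A_{22}Ay+\varpi_\theta c$. The scalar $A_{22}$ can be absorbed by rescaling $A$. Consequently, with $A$ ranging over upper triangular matrices and $c$ over $V_{d-2}$,
\begin{equation}\label{borel}
\sum_{j=0}^2\Big|\nabla^j_{A,c}f(\theta,Ay+c)\big|_{(A,c)=(I,0)}\Big|\lesssim\Big(|f|+\sum_i|\xi_if|+\sum_{i,l}|\xi_i\xi_lf|\Big)(\theta,y).
\end{equation}

\section{Two key lemmas}\label{S:key}

To a point $x$ we attach the quantities
$$
R=1+|x|,\qquad D=1+\dist(x,\CC_{d-1}).
$$
For a line $(\theta,y)$ we write $y=(y_0,z)$ with $z=(z_1,\dots,z_{d-2})$, and put
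$$
\rho=1+|y|,\qquad Z=1+|z|,\qquad\Delta=1+\dist(y,\CC_{d-2}).
$$
The axis $z=0$ lies in the cone, so $\Delta\le Z\le\rho$. Rounding these quantities down to powers of two gives the \emph{type} $(R,D)$ of a point and the type $\ty=(\rho,Z,\Delta)$ of a line. Since the cones are two dimensional,
\begin{equation}\label{vol}
|\{\text{points of type }(R,D)\}|\lesssim R^2D^{d-2},\qquad|\{\text{lines of type }\ty\}|\lesssim\rho Z\Delta^{d-3}.
\end{equation}

\begin{lemma}\label{incidence}
Suppose that some point of type $(R,D)$ lies on a line of type $\ty$.
\begin{itemize}
\item[(a)] $\Delta\lesssim D\lesssim\rho\lesssim R$ and $\rho^2/R\lesssim Z+D$.
\item[(b)] On each line of type $\ty$, the points of type $(R,D)$ have measure $\lesssim RD/(Z+D)$.
\item[(c)] For each $x$ of type $(R,D)$,
$$
|\{\theta:(\theta,\varpi_\theta x)\text{ has type }\ty\}|\lesssim\frac\rho R\min\Big(1,\frac ZD,\frac{\rho\Delta}{DZ}\Big).
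$$
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in V_n$ let $\MM(x)=(x_ix_{j+1}-x_{i+1}x_j)_{0\le i<j<n}$. These minors vanish exactly on $\CC_n$, and their differentials have rank $n-1$ at every nonzero point of $\CC_n$. By homogeneity,
$$
|\MM(x)|\sim|x|\dist(x,\CC_n).
$$
Let $k_{-\theta}x=(s,y)$, and put $\mathbf a=(s,y_0,\dots,y_{d-4})$ and $\mathbf b=(y_0,\dots,y_{d-3})$. Then $\MM(y)=\mathbf b\wedge z$ and
\begin{equation}\label{RD}
RD\sim R+|sz-y_0\mathbf b|+|\mathbf b\wedge z|,\qquad|\mathbf b\wedge z|\lesssim\rho\Delta .
\end{equation}

The first chain of inequalities in (a) holds because $(s,0)\in\CC_{d-1}$ and $\varpi_\theta\CC_{d-1}\subset\CC_{d-2}$. By \eqref{RD} we have $y_0^2\lesssim RZ+RD$. Since $\rho^2\lesssim y_0^2+Z^2$, this completes (a). The same formula gives
\begin{equation}\label{Dupper}
D\lesssim Z+\rho^2/R .
\end{equation}
Part (b) follows from the constraints $|s|\lesssim R$ and $|sz-y_0\mathbf b|\lesssim RD$.

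For (c) we use the following fact. If $\varphi$ is a vector of trigonometric polynomials of bounded degree, then the set where $|\varphi|\le A$ and $|\varphi'|\ge B$ has measure $\lesssim A/B$. With $x$ fixed, differentiation in $\theta$ gives
\begin{equation}\label{rot}
y_j'=-(j+1)y_{j-1}+(d-2-j)y_{j+1},\qquad y_{-1}:=s .
\end{equation}

The bound $\rho/R$ is trivial unless $\rho\ll R$. In that case $|y_0'|\sim|s|\sim R$, and we take $\varphi=y_0$.

The second bound follows from the first unless $Z\ll D$. In that case $|y_1'|\sim|y_0|\sim\rho$. Taking $\varphi=y_1$ gives $Z/\rho$, and this is $\lesssim\rho Z/(RD)$ by \eqref{Dupper}.

For the third bound we may assume that $\rho\Delta\ll DZ$. By \eqref{rot}, $y'$ is the sum of $-(s,y_0,\dots,y_{d-3})$ and the infinitesimal rotation of $V_{d-2}$ applied to $y$. The latter field is tangent to $\CC_{d-2}$, so its contribution to $\MM(y)'$ is a quadratic form vanishing on the cone. Thus
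$$
\MM(y)'=-\mathbf a\wedge z+O(\rho\Delta).
$$
Each entry of $\MM(s,y)$ is a linear combination of entries of $\mathbf a\wedge\mathbf b$, $\mathbf a\wedge z$ and $\mathbf b\wedge z$. The triangle inequality for angles gives
$$
|z|\,|\mathbf a\wedge\mathbf b|\le|\mathbf b|\,|\mathbf a\wedge z|+|\mathbf a|\,|\mathbf b\wedge z| .
$$
Hence $RDZ\lesssim\rho|\mathbf a\wedge z|+R\rho\Delta$. Our assumption now yields $|\mathbf a\wedge z|\gtrsim RDZ/\rho\gg\rho\Delta$. Taking $\varphi=\MM(y)$ gives the bound $\rho^2\Delta/(RDZ)$.
\end{proof}

Taking a geometric mean, the measure in (c) is at most a constant times
\begin{equation}\label{mean}
g_\lambda:=\frac{\rho^{1+\lambda}\Delta^\lambda Z^{1-2\lambda}}{RD}\qquad\text{for every }\lambda\in[0,1].
\end{equation}

For nonnegative functions on $M$ define
$$
\FF(w)=\big(S^*[(Sw)^{q-1}]\big)^r .
$$
The map $\FF$ is monotone and homogeneous of degree $m$, and it commutes with $G$. It satisfies $\|\FF w\|_p\lesssim\|w\|_p^m$ and $\FF(w_1+w_2)\lesssim\FF w_1+\FF w_2$. By H\"older's inequality,
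\begin{equation}\label{logconvex}
\FF(w_1^\lambda w_2^{1-\lambda})\le(\FF w_1)^\lambda(\FF w_2)^{1-\lambda},\qquad0\le\lambda\le1 .
\end{equation}
Our barrier is the function
$$
\Phi=\rho^{-2\beta}Z^\alpha\Delta^{-\beta},\qquad\text{which satisfies}\quad\rho^{-3}\le\Phi\le1 .
$$

\begin{lemma}\label{barrier}
Let $\kappa=1/100$. Then $\rho^\kappa\Phi\in L^p$, and
$$
S(\rho^\kappa\Phi)\lesssim(RD)^{-1},\qquad \FF(\rho^\kappa\Phi)\lesssim\Phi .
$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{vol}, since $\beta p>d-3$ and $(2\beta-\alpha-\kappa)p>2$.

Use \eqref{mean} with $\lambda=(1+\alpha)/2\le\beta$. We get $\Phi g_\lambda\lesssim\rho^{3/2+\alpha/2-2\beta}(RD)^{-1}$. The exponent of $\rho$ is $-\frac16$, $-\frac1{16}$, $-\frac1{50}$ for $d=4,5,6$. Summing over $\ty$ gives the second claim.

By Lemma~\ref{incidence}(a) and (b), on a line of type $\ty$,
\begin{align*}
S^*[(RD)^{1-q}]&\lesssim\sum_{D\gtrsim\Delta}\ \sum_{R\gtrsim\rho^2/(Z+D)}\frac{(RD)^{-1-\gamma}}{Z+D}\\
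&\lesssim\rho^{-2-2\gamma}\sum_{D\gtrsim\Delta}\frac{(Z+D)^\gamma}{D^{1+\gamma}}\lesssim\rho^{-2-2\gamma}Z^\gamma\Delta^{-1-\gamma}.
\end{align*}
The last expression is $\Phi^{1/r}$, which proves the third claim.
\end{proof}

\section{Smoothness of extremizers for the X-ray transform}\label{S:smooth}

Until the end of Section~\ref{S:strict}, $f\ge0$ is a fixed extremizer for $S$. Since $m\ne1$, we may multiply $f$ by a constant so that its Euler--Lagrange equation reads $f=\FF(f)$. That is,
\begin{equation}\label{EL}
U=Sf,\qquad g=U^{q-1},\qquad f^{p-1}=S^*g .
\end{equation}
By \eqref{cov}, every $f_a$ solves the same equation. We write $U_a=Sf_a$.

\begin{lemma}\label{lower}
The functions $f$ and $U$ are bounded below by positive constants on bounded sets. For every ball $B$, the operator $\chi_BS$ is compact on $L^2$.
\end{lemma}

\begin{proof}
Let $\mathfrak s_K$ be the image of $ds\,d\theta$, $|s|\le K$, under $(s,\theta)\mapsto s\omega_\theta$. Since $\xi\cdot\omega_\theta$ is a trigonometric polynomial of norm $\sim|\xi|$,
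$$
|\hat{\mathfrak s}_K(\xi)|\le C_K\int\min(1,|\xi\cdot\omega_\theta|^{-1})\,d\theta\le C_K|\xi|^{-c}.
$$
For large $K$ we have $\chi_BSS^*(\chi_Bu)=\chi_B\cdot\big(\mathfrak s_K*(\chi_Bu)\big)$. This proves compactness.

Put $\bar g=\min(g,1)$. As $r\le1$, \eqref{EL} gives $U\gtrsim\mathfrak s_1*\bar g$, so $\bar g\gtrsim(\mathfrak s_1*\bar g)^{q-1}$. By Jensen's inequality,
$$
\bar g\ge c_j\big(\mathfrak s_1^{*j}*\bar g\big)^{(q-1)^j}\qquad\text{for all }j\ge1 .
$$
For large even $j$, the measure $\mathfrak s_1^{*j}$ has a continuous density which is positive at $0$. A higher convolution power is then bounded below on any given ball. Hence $g$ is locally bounded below, and so are $U$ and $f$.
\end{proof}

Let $w$ be $f$, or $f+f_a$ with $a\in G$, and put $W=Sw$. We write $\|\cdot\|_{k,w}$ for the $L^k$ norm with respect to the finite measure $w^p\,d\theta\,dy$ on lines, or $W^q\,dx$ on points. Define $P_w\psi=S(w\psi)/W$. For these measures, $P_w$ is bounded from $L^p$ to $L^q$. It is also bounded on $L^1$, because $\FF w\lesssim w$. By interpolation there are $k_1<2<k_2$ such that
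\begin{equation}\label{hyper}
\|P_w\psi\|_{k_2,w}\lesssim\|\psi\|_{k_1,w},
\end{equation}
uniformly in $a$. By H\"older's inequality, multiplying $P_w$ on either side by the characteristic function of a set of small measure gives an operator of small $L^2$ norm.

Write $P=P_f$. Its adjoint is $P^*\psi=S^*(g\psi)/S^*g$. Both operators are positive, preserve constants and are contractions on every $L^k$. By \eqref{hyper} and Jensen's inequality, $P$ maps $L^k$ into $L^{kk_2/2}$ for each $k\ge2$. Let $\mathcal L$ be the algebra of functions with $\|\psi\|_{k,f}<\infty$ for all finite $k$. Iterating, we find that
\begin{equation}\label{moments}
\|\psi\|_{2,f}<\infty\quad\text{and}\quad\psi-mP^*P\psi\in\mathcal L\qquad\Longrightarrow\qquad\psi\in\mathcal L .
\end{equation}

\begin{proposition}\label{smooth}
For every product $Y$ of generators, $Yf/f\in\mathcal L$. In particular $f$ is smooth.
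\end{proposition}

\begin{proof}
\emph{First derivatives.} Let $a$ be close to the identity, at distance $|a|$ from it. Put $w=f+f_a$ and $\psi=(f_a-f)/w$. By \eqref{EL},
\begin{equation}\label{energy}
\int(f_a-f)(f_a^{p-1}-f^{p-1})=\int(U_a-U)(U_a^{q-1}-U^{q-1}),
\end{equation}
and therefore $\|\psi\|_{2,w}\lesssim\|P_w\psi\|_{2,w}$. The sets $\{\rho>K\}$ and $\{R>K\}\cup\{W>K\}$ have small weighted measure for large $K$, uniformly in $a$. So their contributions can be absorbed on the left. For a fixed large $K$ we obtain
$$
\|\psi\|_{2,w}\lesssim\big\|\chi_{\{R\le K\}}S\big(\chi_{\{\rho\le K\}}(f_a-f)\big)\big\|_2 .
$$
The operator on the right is compact. Approximate it within $\eta$ by an operator of finite rank whose functionals lie in $C_c^\infty(\{\rho<K\})$. Each of these functionals is $O(|a|)$ on $f_a-f$. Also $\|\chi_{\{\rho\le K\}}(f_a-f)\|_2\lesssim\|\psi\|_{2,w}$, by Lemma~\ref{lower} and $p>2$. Choosing $\eta$ small, we get
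$$
\|f_a^{p/2}-f^{p/2}\|_2\sim\|\psi\|_{2,w}\lesssim|a| .
$$
Thus the weak derivatives $\xi_if$ exist, and $\psi_i=\xi_if/f$ satisfies $\|\psi_i\|_{2,f}<\infty$.

We may now differentiate $f_a=\FF(f_a)$ along one parameter subgroups. Differentiation under the integrals is justified by Fubini's theorem, since $P$ and $P^*$ are bounded on $L^1$. The result is $\psi_i=mP^*P\psi_i$. By \eqref{moments}, $\psi_i\in\mathcal L$.

\emph{Higher derivatives.} Assume the claim for products of at most $j$ generators, where $j\ge1$. The corresponding derivatives of $U$ satisfy $YU/U=P(Yf/f)$, so these quotients also have finite moments of all orders. Consider the operators
$$
Q_au=U_a^{q/2-1}S\big(f_a^{1-p/2}u\big)
$$
between unweighted $L^2$ spaces. Each is unitarily equivalent to $P$. It is compact, by Lemma~\ref{lower} and the truncation used above.

The weak derivatives of $a\mapsto Q_a$ of order at most $j$ are sums of terms $\psi'Q_a\psi$, where $\psi$ and $\psi'$ are polynomials in the quotients just considered, taken for $f_a$ and $U_a$. These terms are bounded operators, locally uniformly in $a$, by \eqref{hyper} and H\"older's inequality. Hence $a\mapsto Q_a$ is of class $C^{j-1,1}$ in operator norm. By Cauchy's formula, so is the projection $\Pi_a$ onto the eigenspace of $Q_a^*Q_a$ with eigenvalue $1/m$.

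Let $\pi$ be the unitary representation of $G$ on $L^2(M)$, and let $\Pi$ be the projection at the identity. Then $\Pi_a\pi(a)=\pi(a)\Pi$. The range of $\Pi$ is finite dimensional, so it equals $\Pi(C_c^\infty)$. It contains $f^{p/2}\psi_i$. Writing $f^{p/2}\psi_i=\Pi u$ with $u\in C_c^\infty$, we see that
$$
\pi(a)(f^{p/2}\psi_i)=\Pi_a\pi(a)u
$$
is of class $C^{j-1,1}$ with values in $L^2$. Therefore $\|Yf/f\|_{2,f}<\infty$ for products $Y$ of $j+1$ generators. Differentiating the equation $j+1$ times gives $Yf/f-mP^*P(Yf/f)\in\mathcal L$, and \eqref{moments} completes the induction.

It follows that $f^{p/k}\in W^{j,k}(M)$ for all $j$ and $k$. Since $f$ is locally bounded below, it is smooth.
\end{proof}

\section{Uniform decay}\label{S:decay}

\subsection{Pointwise bounds}

\begin{lemma}\label{initial}
There is $c>0$ such that $\rho^cf\in L^p$.
\end{lemma}

\begin{proof}
For $0<\lambda<1$ put $\|w\|_{(\lambda)}=\|\Phi^{-\lambda}w\|_{p/(1-\lambda)}$. If $w=\Phi^\lambda u^{1-\lambda}$, this equals $\|u\|_p^{1-\lambda}$. By \eqref{logconvex} and Lemma~\ref{barrier},
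$$
\|\FF w\|_{(\lambda)}\lesssim\|w\|_{(\lambda)}^m,\qquad\text{uniformly in }\lambda .
$$
Let $E=\{\rho>K\}$ and $f_0=f\chi_{E^c}$. Define $w_0=0$ and $w_{n+1}=\chi_E\FF(f_0+w_n)$. This sequence increases to a limit $w\le f\chi_E$. Since $f_0\le C_K\Phi$, we have $w_1\le\min(f\chi_E,C_K\Phi)$. Consequently
$$
\|w_{n+1}\|_{(\lambda)}\lesssim C_K^\lambda\|f\chi_E\|_p^{1-\lambda}+\|w_n\|_{(\lambda)}^m .
$$
Choose $K$ large and then $\lambda$ small. The first term is then small, the sequence stays bounded, and $\tilde f=f_0+w$ has $\|\tilde f\|_{(\lambda)}<\infty$.

The difference $f-\tilde f$ is supported in $E$, where both functions solve the equation. So \eqref{energy} holds with $\tilde f$ in place of $f_a$. For $\psi=1-\tilde f/f\in[0,1]$ it gives
$$
\|\psi\|_{2,f}^2\le(q-1)\|P(\chi_E\psi)\|_{2,f}^2 .
$$
For large $K$ this forces $\psi=0$. Hence $f=\Phi^\lambda u^{1-\lambda}$ with $u\in L^p$, and $\rho^{\kappa\lambda}f\in L^p$ by Lemma~\ref{barrier}.
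\end{proof}

\begin{proposition}\label{decay}
We have $f+\sum|\xi_if|+\sum|\xi_i\xi_lf|\lesssim\Phi$ and $U\lesssim(RD)^{-1}$.
\end{proposition}

\begin{proof}
Put $\Theta=1+\sum|\xi_if/f|^2+\sum|\xi_i\xi_lf/f|$ and $F=f\Theta$. Differentiating \eqref{EL} once and twice and using Jensen's inequality, we get $\Theta\lesssim P^*P\Theta$. Jensen's inequality also gives $\FF(F)\ge f(P^*P\Theta)^m$. Since $P^*P\Theta\ge1$,
\begin{equation}\label{sub}
F\lesssim\FF(F).
\end{equation}

Let $\mathcal K$ be the class of positive functions in $L^p(M)$ which are independent of $\theta$, even in $y$, and have Lipschitz logarithm. Such functions are bounded, so $\mathcal K$ is closed under taking powers $\ge1$. Moreover $\FF(\mathcal K)\subset\mathcal K$, because $\FF$ is monotone and homogeneous and commutes with rotations, translations and $x\mapsto-x$.

Let $F_1=\rho^{c/2}F$, with $c$ as in Lemma~\ref{initial}. By Proposition~\ref{smooth} and the Cauchy--Schwarz inequality, $F_1^{p/k}\in W^{1,k}(M)$ for $k=d+1$. By Sobolev's inequality, the numbers
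$$
c_n=\sup\{F_1(\theta,y):|\theta|\le\pi/2,\ |y-n|_\infty\le1\},\qquad n\in\mathbb Z^{d-1},
$$
form a sequence in $\ell^p$. So $F_1$ is dominated by the element $\sum_n(c_n+c_{-n})e^{-|y-n|}$ of $\mathcal K$.

Put $\Phi_0=\Phi^{1-\kappa/3}$, so that $\rho^{-3}\le\Phi_0\le\rho^\kappa\Phi$. We have just shown that, for some small $\lambda>0$,
\begin{equation}\label{claim}
F\lesssim\Phi_0^\lambda u^{1-\lambda}\quad\text{for some }u\in\mathcal K .
\end{equation}
Suppose that \eqref{claim} holds for some $\lambda\in(0,1)$. By \eqref{sub}, \eqref{logconvex} and Lemma~\ref{barrier},
$$
F\lesssim\Phi^\lambda(\FF u)^{1-\lambda}=\Phi_0^{\lambda'}(\FF u)^{1-\lambda},\qquad\lambda'=\frac\lambda{1-\kappa/3}.
$$
If $\lambda'<1$, this is \eqref{claim} for $\lambda'$. If $\lambda'\ge1$, it gives $F\lesssim\Phi_0$. The second case occurs after finitely many steps, and one more use of \eqref{sub} gives $F\lesssim\Phi$. The bound for $U$ follows from Lemma~\ref{barrier}.
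\end{proof}

By dominated convergence, $U$ and $S^*g$ are continuous, so \eqref{EL} holds at every point.

\subsection{An integrated bound}
For $d=5,6$ the pointwise bound on $g$ is too weak far from the cone. It can be improved on average.

\begin{lemma}\label{integrated}
The integral of $g$ over the points of type $(R,D)$ is $\lesssim(RD)^{-\gamma}D^{3/5}$.
\end{lemma}

\begin{proof}
Call the integral $I(R,D)$. By Proposition~\ref{decay} and \eqref{vol}, the estimate
\begin{equation}\label{Ij}
I(R,D)\lesssim(RD)^{-\gamma}D^j\qquad\text{for all }R,D
\end{equation}
holds with $j=2$. It is enough to show that if it holds for some $j\in[0.6,2]$, then it holds for $j-0.05$.

First we estimate the integral of $f^{p-1}=S^*g$ over the lines of type $\ty$. By \eqref{Ij} and Lemma~\ref{incidence}(a) and (c),
$$
\int_\ty f^{p-1}\lesssim\sum_{\Delta\lesssim D\lesssim\rho}\ \sum_{R\gtrsim\rho^2/(Z+D)}(RD)^{-\gamma}D^j\,\frac\rho R\,\frac Z{Z+D}\lesssim\rho^{-1-2\gamma}Z\Big(\frac Z\Delta\Big)^\gamma\rho^j .
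$$
Combining this with the bound given by $f\lesssim\Phi$ and \eqref{vol}, we get
\begin{equation}\label{lineint}
\int_\ty f^{p-1}\lesssim\rho Z\Delta\,\Phi^{p-1}\min(\rho^j,\Delta^2).
\end{equation}

Let $U_\ty=S(f\chi_\ty)$. At a point of type $(R,D)$, \eqref{mean} and H\"older's inequality give
$$
U_\ty\lesssim\Phi g_\lambda,\qquad U_\ty^{p-1}\lesssim g_\lambda^{p-2}S(f^{p-1}\chi_\ty).
$$
Multiply the second inequality by the $(q-p)$th power of the first and integrate. By Lemma~\ref{incidence}(b) and \eqref{lineint},
$$
\int_{(R,D)}U_\ty^{q-1}\lesssim\Phi^{q-1}g_\lambda^{q-2}\,RD\,\rho\Delta\,\min(\rho^j,\Delta^2).
$$
Take $\lambda=\frac12+\frac{\alpha(q-1)}{2(q-2)}<1$, for which the powers of $Z$ cancel. The right side becomes $(RD)^{-\gamma}\rho^{-A}\Delta^B\min(\rho^j,\Delta^2)$, where
$$
(A,B)=\Big(\frac89,-\frac4{27}\Big),\quad\Big(\frac{43}{64},-\frac1{64}\Big),\quad\Big(\frac{141}{250},\frac{13}{250}\Big)\qquad\text{for }d=4,5,6 .
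$$
In all three cases $A\ge0.564$ and $B\le0.06$. Also $\min(\rho^j,\Delta^2)\le\rho^{0.56}\Delta^{2-1.12/j}$ and $j+1.12/j\ge2\sqrt{1.12}>2.11$. Since $\Delta\lesssim D$,
$$
\int_{(R,D)}U_\ty^{q-1}\lesssim(RD)^{-\gamma}D^{j-0.05}\rho^{-0.004}.
$$
Minkowski's inequality in $L^{q-1}$ allows us to sum over $\ty$.
\end{proof}

\section{The tail of an extremizer}\label{S:tail}

The maps $N^\theta_a$ in \eqref{Seps} act on $y$ alone and are not symmetries. Near the cone, however, their action is close to that of a symmetry. For $a\in\rl$ put
$$
E^{\theta'}_af(\theta,y)=f(\theta,N^{\theta'}_ay)+f(\theta,N^{\theta'}_{-a}y)-2f(\theta,y).
$$

\begin{lemma}\label{second}
Let $\Omega=\rho\Delta/Z$. There is $c>0$ such that $|E^{\theta'}_af|\lesssim\Phi\,(a\Omega)^2$ whenever $|a|\Omega\le c$. For all $a$,
$$
E_a^{\theta'}f\ge-C\Phi\min\big(1,(a\Omega)^2\big).
$$
\end{lemma}

\begin{proof}
Write $N_a$ for $N_a^{\theta'}$. If $|a|\Omega\le c$, then $\rho$, $Z$ and $\Delta$ have comparable values at $y$ and at $N_ay$. Indeed $N_a$ preserves the cone, and $|N_ay-y|\lesssim cZ$. For the first claim it therefore suffices to show that the second derivative of $f(\theta,N_ay)$ at $a=0$ is $O(\Phi\Omega^2)$.

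If $Z\lesssim\Delta$, then $\Omega\sim\rho$, and the bounds on $\nabla_yf$ and $\nabla^2_yf$ from Proposition~\ref{decay} suffice. Otherwise choose $y^*=\pm v^{d-2}$ with $|y-y^*|\le\Delta$. Then $|v_2|/|v|\sim Z/\rho$. Let $A_a$ be the upper triangular matrix which fixes $(1,0)$ and sends $v$ to $N_av$. It is affine in $a$, with $A_0=I$ and derivative $O(\rho/Z)$. We have
$$
N_ay=A_ay+c_a,\qquad c_a=(N_a-A_a)(y-y^*).
$$
Here $c_0=0$, and the $j$th derivative of $c_a$ at $0$ is $O(\Delta(\rho/Z)^j)$. The chain rule, \eqref{borel} and Proposition~\ref{decay} give the required bound.

The second claim follows from the first, because $E_a^{\theta'}f\ge-2f$.
\end{proof}

Let $e_1$ be the first basis vector in the $z$ variables, and define
$$
H(\theta,z)=\int_\rl f(\theta,w,z)\,dw,\qquad
\Psi(\theta,z)=\Big(\int_\rl|b|^\gamma H(\theta,z-be_1)^{q-1}\,db\Big)^r .
$$
Since $f\lesssim\Phi$ and $2\beta>1$, the function $H$ is finite, positive and continuous.

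\begin{lemma}\label{limits}
Fix $\theta$, and let $|y_0|\to\infty$ and $z\to\bar z$.
\begin{itemize}
\item[(a)] If $b\ne0$ is fixed and $s=y_0^2/b$, then $|s|\,U(k_\theta(s,y))\to H(\theta,\bar z-be_1)$.
\item[(b)] $|y_0|^{2\beta}f(\theta,y)\to\Psi(\theta,\bar z)$.
\end{itemize}
Moreover $H(\theta,z)\lesssim\langle z_1\rangle^{-1}$. For fixed $\theta$ and $z$, the function $\phi(b)=\Psi(\theta,z+be_1)$ is $C^{1,1}$ and satisfies
\begin{equation}\label{symbol}
|\phi^{(j)}(b)|\le C_{z}\langle b\rangle^{\alpha-j},\qquad j=0,1,2 .
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $x=k_\theta(s,y)$, so that $U(x)=\int f(\theta+\tau,\varpi_\tau(s,y))\,d\tau$. Substitute $\tau=(y_0-w)/s$.

The $(j,i)$ entry of $k_{-\tau}$ on $V_{d-1}$ is $O(|\tau|^{|i-j|})$. For $i\le j$ it equals $\binom ji(-\tau)^{j-i}(1+O(\tau^2))$. For bounded $w$ we have $\tau=O(1/y_0)$, and hence
\begin{align*}
\varpi_\tau(s,y)&=\big(y_0-s\tau,\ z+(s\tau^2-2y_0\tau)e_1\big)+o(1)\\
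&=(w,\bar z-be_1)+o(1).
\end{align*}
Thus the range $|w|\le K$ contributes $\int_{-K}^Kf(\theta,w,\bar z-be_1)\,dw+o(1)$ to $|s|U(x)$.

The line with $w=0$ passes within $O(1)$ of the origin. A line with $|w|>K$ makes an angle $\gtrsim K/|s|$ with it at $x$, so it has $\rho\gtrsim K$ when $K$ is large. By Lemma~\ref{barrier}, these lines contribute $O(K^{-\kappa})$. This proves (a).

(b) By \eqref{RD}, $RD\gtrsim|s|+|sz_1-y_0^2|$. Hence
\begin{equation}\label{major}
|s|\,U(k_\theta(s,y))\lesssim\langle z_1-b\rangle^{-1},\qquad b=y_0^2/s .
\end{equation}
Together with (a), this gives the bound on $H$. Changing variables from $s$ to $b$ in \eqref{EL},
$$
|y_0|^{2+2\gamma}f^{p-1}(\theta,y)=\int|b|^\gamma\big(|s|\,U(k_\theta(s,y))\big)^{q-1}\,db .
$$
Since $q-1=2+\gamma$, (b) follows from (a), \eqref{major} and dominated convergence.

The bound $f\lesssim\Phi$ gives \eqref{symbol} for $j=0$. Next apply the first part of Lemma~\ref{second} with $\theta'=0$ and $a=t/y_0$, and let $y_0\to\infty$. We have $N_ay=(y_0,z+te_1+o(1))$ and $\limsup\Delta\lesssim1+|(z_2,\dots,z_{d-2})|$. Therefore $|\delta_t^2\phi(b)|\le C_zt^2\langle b\rangle^{\alpha-2}$ for $|t|\le c_z$. This gives \eqref{symbol} for $j=2$. The case $j=1$ follows by interpolation.
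\end{proof}

\section{The strict inequality}\label{S:strict}

The sign of the main term comes from the following one dimensional lemma.

\begin{lemma}\label{positive}
Let $\mu$ be a measure on $\rl$ with a positive density which is $O(\langle w\rangle^{-2-\gamma})$. Suppose that $\phi(b)=\big(\int|b-w|^\gamma d\mu(w)\big)^r$ is $C^{1,1}$ and satisfies \eqref{symbol}. Then
$$
\mathcal J(\phi):=\iint\frac{\delta^2_t\phi(b)}{|b|^{\nu-\gamma}\,|t|^{1+\nu}}\,dt\,db>0 .
$$
\end{lemma}

\begin{proof}
Put $\sigma=2\nu-\gamma-1$, which is $\frac{26}{27}$, $\frac{13}{12}$, $\frac{31}{25}$ for $d=4,5,6$. We have
\begin{equation}\label{ranges}
0<\nu-\gamma<1,\qquad\sigma-1<\alpha<\sigma<\nu<2,\qquad-1<\gamma-\sigma<0 .
\end{equation}
We claim that, for a constant $c>0$,
\begin{equation}\label{riesz}
\mathcal J(\phi)=c\int\frac{\delta^2_b\phi(0)}{|b|^{1+\sigma}}\,db .
\end{equation}
The operator $\phi\mapsto\int|t|^{-1-\nu}\delta_t^2\phi\,dt$ has multiplier $-c|\xi|^\nu$. The Fourier transform of $|b|^{\gamma-\nu}$ is a positive multiple of $|\xi|^{\nu-\gamma-1}$. So for Schwartz functions both sides of \eqref{riesz} are negative multiples of $\int|\xi|^\sigma\hat\phi(\xi)\,d\xi$.

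In general, cut off and mollify $\phi$, keeping \eqref{symbol} with uniform constants. Then $|\delta_t^2\phi(b)|\lesssim t^2\langle b\rangle^{\alpha-2}$ for $|t|\le\langle b\rangle/2$, and $|\delta_t^2\phi(b)|\lesssim|t|^\alpha$ otherwise. By \eqref{ranges}, this majorant makes both integrals converge. Dominated convergence proves \eqref{riesz}.

Let $d\mu'=|w|^{\gamma-\alpha}\big(\int|w|^\gamma d\mu\big)^{r-1}d\mu$. Since $\alpha=r\gamma$, H\"older's inequality gives
$$
\phi(b)\ge\int|b-w|^\alpha\,d\mu'(w),\qquad\text{with equality at }b=0 .
$$
Inserting this in \eqref{riesz}, we obtain
$$
\mathcal J(\phi)\ge2c\int|w|^{\alpha-\sigma}d\mu'(w)\cdot\mathrm{p.v.}\!\int_\rl\frac{|t|^\alpha-1}{|t-1|^{1+\sigma}}\,dt .
$$
Fubini's theorem applies because the first integral is finite, by \eqref{ranges}. Substituting $1/t$ for $t$ on $|t|>1$ turns the principal value into
$$
\int_{-1}^1\frac{(1-|t|^\alpha)(|t|^{\sigma-1-\alpha}-1)}{|1-t|^{1+\sigma}}\,dt .
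$$
This is positive, since $\alpha>0$ and $\alpha>\sigma-1$.
\end{proof}

\begin{proposition}\label{gain}
Let $\mathcal Q(\eps)=\langle S_\eps f+S_{-\eps}f-2Sf,g\rangle$. Then
$$
\liminf_{\eps\to0^+}\eps^{-\nu}\mathcal Q(\eps)>0 .
$$
\end{proposition}

\begin{proof}
With $x=k_\theta(s,y)$ we have
\begin{equation}\label{Qint}
\eps^{-\nu}\mathcal Q(\eps)=\iiint\eps^{-\nu}g(x)\,E^\theta_{\eps x_0}f(\theta,y)\,ds\,dy\,d\theta .
\end{equation}
For $K>1$ let $\Gamma_K$ be the region
$$
|z|\le K,\qquad K^{-1}\le|y_0^2/s|\le K,\qquad K^{-1}\le|\eps y_0^3|\le K .
$$

\emph{Step 1: the negative part.} We show that the negative part of the integrand in \eqref{Qint} has integral $O(1)$. We also show that its integral outside $\Gamma_K$ tends to $0$ as $\eps\to0$ and then $K\to\infty$.

Fix the types of $x$ and of $(\theta,y)$, and put
$$
B=\frac{\rho^2}R,\qquad \eta=\eps R\,\Omega=\frac{\eps\rho^3\Delta}{BZ}.
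$$
By Lemmas~\ref{integrated}, \ref{incidence}(c) and~\ref{second}, these types contribute at most a constant times
\begin{multline}\label{piece}
\eps^{-\nu}(RD)^{-\gamma}D^{3/5}\cdot\frac\rho R\,\frac Z{Z+D}\cdot\Phi\min(1,\eta^2)\\
=\min(\eta^{-\nu},\eta^{2-\nu})\;B^{1+\gamma-\nu}\,\Delta^{\nu-\beta}\,\frac{D^{3/5-\gamma}Z^{1+\alpha-\nu}}{Z+D}.
\end{multline}
Here we used $3\nu=1+2\gamma+2\beta$.

With $B,D,Z,\Delta$ fixed, the sum of the first factor over dyadic $\rho$ is bounded, since $0<\nu<2$. By Lemma~\ref{incidence}(a), $B\lesssim Z+D$ and $\Delta\lesssim\min(Z,D)$. The exponents of $B$ and $\Delta$ are positive. Summing over these two variables leaves
$$
Z^{1+\gamma+\alpha-2\nu}D^{3/5+\nu-\gamma-\beta}\quad\text{if }D\le Z,\qquad\qquad D^{3/5-\nu}Z^{1-r}\quad\text{if }D\ge Z .
$$
In each case the smaller variable has a positive exponent, and the two exponents add up to $\frac85-r-\nu<-\frac15$. Both expressions are therefore at most $\max(Z,D)^{-1/5}$, which is summable.

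This proves the bound $O(1)$. It also shows that the terms \eqref{piece} in which one of $Z$, $B^{\pm1}$, $(\eps\rho^3)^{\pm1}$ exceeds $cK$ have a sum tending to $0$ as $K\to\infty$, uniformly in $\eps$. In the remaining terms $\rho\sim|y_0|$ and $R\sim|s|$ once $\eps$ is small. So, for a suitable $c$, they come from points of $\Gamma_K$.

\emph{Step 2: the limit on $\Gamma_K$.} Use the variables $b=y_0^2/s$ and $\zeta=\eps y_0^3$, in which $\Gamma_K$ is a fixed bounded set. We have
$$
\eps^{-\nu}|s|^{1-q}|y_0|^{-2\beta}\,ds\,dy_0=\tfrac13|b|^\gamma|\zeta|^{-1-\nu}\,db\,d\zeta .
$$
On $\Gamma_K$ we have $a:=\eps x_0=\eps s\cos^{d-1}\theta+O(\eps y_0)=O(1/y_0)$. Since $N_a^\theta(1,0)=(1+a\sin\theta\cos\theta,\,a\cos^2\theta)$, it follows that
$$
N^\theta_{\pm a}y=\big(y_0+O(1),\ z\pm te_1+o(1)\big),\qquad t=\frac{\zeta\cos^{d+1}\theta}b .
$$
By Proposition~\ref{decay}, $|s|U$ and the three values of $|y_0|^{2\beta}f$ involved stay bounded. By Lemma~\ref{limits} and bounded convergence, the part of \eqref{Qint} over $\Gamma_K$ tends to the integral over $\Gamma_K$ of
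\begin{equation}\label{limint}
\frac{|b|^\gamma}{3|\zeta|^{1+\nu}}H(\theta,z-be_1)^{q-1}\big[\Psi(\theta,z+te_1)+\Psi(\theta,z-te_1)-2\Psi(\theta,z)\big].
\end{equation}
The integrals of the negative parts converge as well. By Step 1, the negative part of \eqref{limint} is integrable over all $(\theta,z,b,\zeta)$. Letting $K\to\infty$, we conclude that $\liminf\eps^{-\nu}\mathcal Q(\eps)$ is at least the full integral of \eqref{limint}, which exists in $(-\infty,\infty]$.

\emph{Step 3: the sign.} Since the negative part is integrable, we may integrate in any order. Change variables from $\zeta$ to $t$, and replace $z$ by $z+be_1$. The full integral becomes
$$
\frac13\int_{-\pi/2}^{\pi/2}\int(\cos\theta)^{(d+1)\nu}H(\theta,z)^{q-1}\,\mathcal J(\phi_{\theta,z})\,dz\,d\theta,
$$
where $\phi_{\theta,z}(b)=\Psi(\theta,z+be_1)$. By Lemma~\ref{limits}, each $\phi_{\theta,z}$ satisfies the hypotheses of Lemma~\ref{positive}, with $d\mu(w)=H(\theta,z+we_1)^{q-1}dw$. The integrand is therefore positive everywhere.
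\end{proof}

\section{Extremizers at the end points}

\subsection{Proof of Theorem \ref{structure}}
The substitutions relating $X^*$ to $S$ in Lemma~\ref{conj} are smooth. On the space of points the substitution is linear, and it carries $\CC$ onto a dense subset of $\CC_{d-1}$. The theorem now follows from Lemma~\ref{lower} and Propositions~\ref{smooth} and~\ref{decay}. \qed

\subsection{Proof of Theorem \ref{strict}}
By Theorem~\ref{Biswas}(ii), duality and Lemma~\ref{conj}, the operator $S$ has an extremizer $f$. Replacing it by $|f|$, we may assume that $f\ge0$. With $g$ as in \eqref{EL}, we have $\langle Sf,g\rangle=c_d\mathbf A_X\|f\|_p\|g\|_{q'}$. By Proposition~\ref{gain}, for small $\eps>0$,
$$
2c_d\mathbf A_X\|f\|_p\|g\|_{q'}<\langle S_\eps f,g\rangle+\langle S_{-\eps}f,g\rangle\le2c_d\mathbf A_T\|f\|_p\|g\|_{q'} .
$$
Hence $\mathbf A_T>\mathbf A_X$. \qed

\subsection{Proof of Theorem \ref{main}}
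Suppose that a nonnegative extremizing sequence at one of the end points had no subsequence converging, modulo symmetries, to an extremizer. Theorem~\ref{Biswas}(i) would give $\mathbf A_T=\mathbf A_X$, contradicting Theorem~\ref{strict}. Nonnegative extremizing sequences exist because $|Tf|\le T|f|$, so extremizers exist at both end points. \qed

\end{document}
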